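\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\def\O{{\mathcal O}}
\def\N{{\mathcal N}}
\def\K{{\mathcal K}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\GL{{\rm GL}}
\def\Irr{{\rm Irr}}
\def\val{\operatorname{val}}
\def\codim{\operatorname{codim}}

\begin{document}

\title[Newton stratifications determine the local field]{Newton stratifications of cordial Iwahori-double cosets determine the local field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-emptiness and dimensions of Newton strata in Iwahori-double cosets do not depend on the underlying local field. We prove that the pattern in which the closures of their irreducible components meet determines this field up to isomorphism. This holds already for cordial double cosets of minuscule type in unramified Weil restrictions of $\GL_n$, for any fixed $n\geq 3$. In particular, for every prime $p$ there are cordial elements whose Newton stratifications over $\Q_p$ and over $\F_p(\!(t)\!)$ are not homeomorphic.
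\end{abstract}

\maketitle

\section{Introduction}

Much of the geometry of the varieties of Deligne and Lusztig \cite{DL} is controlled by the Weyl group, and can be described for all finite fields at once. Their affine analogs have been studied with a similar principle in mind, with the local field in place of the finite field. To recall the setting, let $G$ be a quasi-split reductive group over a non-archimedean local field $F$. Let $\breve F$ be the completed maximal unramified extension of $F$, with Frobenius $\sigma$, and let $I\subset G(\breve F)$ be a $\sigma$-stable Iwahori subgroup. An element $x$ of the Iwahori-Weyl group and a $\sigma$-conjugacy class $[b]\in B(G)$ give rise to an affine Deligne-Lusztig variety and to a Newton stratum,
$$X_x(b)=\{g\in G(\breve F)/I\mid g^{-1}b\sigma(g)\in IxI\},\qquad \N_{[b],x}=[b]\cap IxI.$$
For $p$-adic $F$ these objects model the reduction of Shimura varieties. For $F$ of characteristic $p$ they model that of moduli spaces of shtukas.

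There is much evidence that the choice of $F$ is immaterial. By a theorem of He \cite{He14}, non-emptiness and dimension of $X_x(b)$ can be read off from class polynomials of the affine Hecke algebra. Mili\'cevi\'c and Viehmann \cite{MV} introduced the cordial elements $x$, later classified by Schremmer \cite{Sch}. They proved in equal characteristic that for such $x$ the strata are equidimensional and that their closures are given by the order on $B(G)$. The hyperspecial case is treated in \cite{Vie}, and that of Shimura varieties of PEL type in \cite{Ham}. At hyperspecial level, the irreducible components are counted, up to the action of the $\sigma$-centralizer, by weight multiplicities of the dual group \cite{Nie,ZZ}. Formulas of this kind at Iwahori level appear in \cite{Sad}. None of these answers involves $F$.

Questions about closures are not covered by class polynomials. Mili\'cevi\'c and Viehmann point out in \cite[Rem.~1.3]{MV} that it is their assertions on closures which do not transfer formally from equal to mixed characteristic. Once the strata and their components are known, the next step toward the geometry of the stratification is to describe how the closures of the components meet. The purpose of this paper is to show that independence of the field fails completely at this step: the answer determines $F$.

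\subsection{Statements of the main theorems}

We record the incidences between components in a finite combinatorial object.

\begin{definition}\label{defarr}
For a space $X$ with a Newton stratification, let $\Irr(X)$ be the set of closures of irreducible components of Newton strata. Label each member by the Newton point of its stratum. For $g\in X$ put $\Irr_g=\{Z\in\Irr(X)\mid g\in Z\}$. The \emph{Newton arrangement} of $X$ is the labeled set $\Irr(X)$ together with the collection of its subsets of the form $\Irr_g$. An isomorphism of Newton arrangements is a bijection that respects the labels and identifies these collections.
\end{definition}

Fix $n\geq 3$, and let $3\leq m\leq d$. Let $F_d$ be the unramified extension of $F$ of degree $d$, and let $G={\rm Res}_{F_d/F}\GL_n$. Let $\mu$ be the cocharacter that equals $(1,0,\dots,0)$ in the first $m$ factors of $G_{\breve F}=\GL_n^d$ and is trivial in the others. Let $x=w_0t^{\mu}$ be the longest element of $Wt^\mu W$, and put
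$$\mathcal X_{m,d}(F)=IxI.$$
The element $x$ lies in the antidominant chamber, so it is cordial by \cite[Thm.~1.2(a)]{MV}. Neither $x$ nor the set of Newton points depends on $F$. For $F=\Q_p$, the pair $(G,\mu)$ is the datum of EL type underlying unitary Shimura varieties with signature $(1,n-1)$ at $m$ real places.

\begin{thm}\label{main}
For non-archimedean local fields $F$ and $F'$ of any characteristic, the following are equivalent.
\begin{enumerate}
\item[(a)] The local fields $F$ and $F'$ are isomorphic.
\item[(b)] For all $m$ and $d$ there is a homeomorphism $\mathcal X_{m,d}(F)\to\mathcal X_{m,d}(F')$ that preserves Newton points.
\item[(c)] For infinitely many primes $d$ and for $m=n\lfloor d/n\rfloor$, the Newton arrangements of $\mathcal X_{m,d}(F)$ and $\mathcal X_{m,d}(F')$ are isomorphic.
\end{enumerate}
\end{thm}

The isomorphisms in (c) are arbitrary. They need not respect any parametrization of the components, and they need not be compatible as $d$ varies. Theorem \ref{main} follows from a statement at finite level, which says that Newton arrangements and truncated valuation rings determine each other. We write $\varpi$ and $\varpi'$ for uniformizers of $F$ and $F'$.

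\begin{thm}\label{finite}\leavevmode
\begin{enumerate}
\item[(a)] There is an integer $r=r(n,m)$ such that if $\O_F/\varpi^r\cong\O_{F'}/\varpi'^r$, then $\mathcal X_{m,d}(F)$ and $\mathcal X_{m,d}(F')$ have isomorphic Newton arrangements.
\item[(b)] For every $F$ and $N\geq1$ there is an integer $m_0=m_0(F,n,N)$ with the following property. Let $m\geq m_0$ be divisible by $n$, let $d\geq m$, and let $F'$ be any local field. If $\mathcal X_{m,d}(F)$ and $\mathcal X_{m,d}(F')$ have isomorphic Newton arrangements, then there is a valuation-preserving ring embedding
$$\O_F/\varpi^N\hookrightarrow \O_{F'_d}/\varpi'^N.$$
\end{enumerate}
\end{thm}

The proof of (b) has two parts. A point of the double coset gives a periodic path in the building of ${\rm PGL}_n$. In Section \ref{sec3} we single out components on which this path can be shortened by repeatedly removing circuits around chambers. We show that these components can be recognized inside the abstract arrangement. In Section \ref{sec4} we construct one path for which such removals detect all coincidences of vertices in a large finite part of the building. An isomorphism of arrangements then transports this part to the building over $\breve F'$.

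Some ingredients have well-known antecedents. The divisors $D_i$ below are analogs of the Goren-Oort divisors \cite{GO}. Shortening a chain of lattices is the local form of the fibrations of Tian and Xiao \cite{TX}; see \cite{HTX} for higher rank. The last step is von Staudt's coordinatization, in its version over local rings \cite{Kl}. The relation between balls in buildings and truncated valuation rings was studied by de la Salle and Tessera \cite{ST}. The new point is that such a ball can be recovered from the Newton stratification alone. A different irregularity was found by Trentin and Viehmann \cite{TV}, who showed that for non-cordial $x$ the closure of a Newton stratum need not be a union of strata.

\begin{remark}
Our results concern incidences between irreducible components. We do not decide whether the coarser closure relations between entire Newton strata depend on $F$ when $x$ is not cordial. Nor do we obtain a criterion for equidimensionality of $X_x(b)$ for general $x$.
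\end{remark}

\section{Notation}

Let $F$ have ring of integers $\O_F$ and residue field $\F_q$. Let $\breve\O$ be the ring of integers of $\breve F$. Teichm\"uller expansions identify $\breve\O/\varpi^r$ with the $\overline\F_q$-points of a perfect affine space. Sets of matrices over $\breve\O$ carry the inverse limit of the resulting Zariski topologies. Every subset that we consider is the preimage of a constructible set at some finite level $r$, and irreducibility and codimension may be computed there. Objects attached to $F'$ carry a prime.

Put $\Lambda=\breve\O^n$, $K=\GL_n(\breve\O)$, $M=K\,{\rm diag}(\varpi,1,\dots,1)K$ and $\varphi=\sigma^d$. After applying a power of $\sigma$ to each factor, which is a homeomorphism, the Frobenius of $G(\breve F)=\GL_n(\breve F)^d$ becomes
$$(h_1,\dots,h_d)\mapsto(h_2,\dots,h_d,\varphi(h_1)).$$
The class of $(g_1,\dots,g_d)$ in $B(G)$ is then equivalent to the tuple of slopes $\nu=(\nu_1\geq\dots\geq\nu_n)$ of the $\varphi$-linear map $g_1\cdots g_d\varphi$. We call $\nu$ the Newton point; the usual one, $\nu(b)$, is $\nu/d$ in each factor. With $\K=K^d$, the set $IxI$ is open and dense in $\K t^\mu\K=M^m\times K^{d-m}$.

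Keeping $\varphi$ fixed, let $Y_m=M^m$. To $g\in Y_m$ we attach $\Phi=g_1\cdots g_m\varphi$, its Newton point $\nu(g)$, and the lattices $L_i$, $i\in\Z$, determined by
$$L_i=g_1\cdots g_i\Lambda\quad(0\leq i\leq m),\qquad L_{i+m}=\Phi L_i.$$
They form a \emph{chain}, by which we mean that each $L_{i-1}/L_i$ has length one. The \emph{rotation} $(g_1,\dots,g_m)\mapsto(g_2,\dots,g_m,\varphi(g_1))$ is a homeomorphism of $Y_m$. It preserves $\nu$, and up to isomorphism it shifts the chain by one step.

We regard the homothety classes of lattices as the vertices of a directed graph, with an edge $[L]\to[\tilde L]$ if $L/\tilde L$ has length one. Paths are always directed. A path lifts uniquely to a chain once one lattice is chosen. Step $i$ of a path is the edge $[L_{i-1}]\to[L_i]$. The path is \emph{straight} at $i$ if $L_{i-1}/L_{i+1}$ is cyclic, that is, if $\varpi L_{i-1}\not\subset L_{i+1}$. A \emph{circuit} is a closed path of length $n$; it lifts to a chain from some $L$ to $\varpi L$.

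\section{Recognizing components of Newton strata}\label{sec3}

In this section we prove Theorem \ref{finite}(a). We then show, in Proposition \ref{transfer}, that an isomorphism of Newton arrangements lets us imitate any periodic path over $\breve F$ by one over $\breve F'$.

\subsection{Reduction to chains of lattices}

We need the standard slope estimate of Katz \cite{Ka} in a form that is visibly uniform in $F$. The argument via Nakayama's lemma is that of \cite[Lem.~9]{Zi}.

\begin{lemma}\label{trunc}
Let $a>2^n m\,n!$, and let $s_i$ be the sum of the $i$ smallest slopes of $g\in Y_m$. Then $s_i$ is the least element of $\frac1{n!}\Z$ that is at least $\frac1a\val(\wedge^i\Phi^a)$. Here $\val$ denotes the least valuation of a matrix entry. In particular, $\nu(g)$ depends only on $g$ modulo $\varpi^{am+1}$, the Newton strata are locally closed, and the sets $\{\nu_1<c\}$ are closed.
\end{lemma}

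\begin{proof}
Adjoin an $n!$-th root of $\varpi$ fixed by $\varphi$. The map $\Psi=\varpi^{-s_i}\wedge^i\Phi$ has non-negative slopes. Let $L=\wedge^i\Lambda$, of rank $h\leq 2^n$. Then $\tilde L=\sum_{j\geq0}\Psi^jL$ is a lattice. The images of the partial sums in $\tilde L$ modulo the maximal ideal increase strictly until they fill this space. By Nakayama's lemma, the first $h$ terms therefore generate $\tilde L$. Thus $\Psi^aL\subset\varpi^{-(h-1)s_i}L$, and
$$as_i-(h-1)s_i\leq\val(\wedge^i\Phi^a)\leq as_i.$$
The formula follows because $s_i\leq m$ and $s_i\in\frac1{n!}\Z$. It shows that the sets $\{s_i\geq c\}$ are closed, and we have $\nu_1=m-s_{n-1}$.
\end{proof}

\begin{lemma}\label{reduce}
The Newton arrangements of $\mathcal X_{m,d}(F)$ and $Y_m$ are isomorphic. Every irreducible component of the Newton stratum of $\nu$ in $Y_m$ has codimension at least
$$c(\nu):=\sum_{i=1}^n(i-1)\nu_i.$$
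\end{lemma}

\begin{proof}
Replacing $g_m$ by $g_mg_{m+1}\cdots g_d$ identifies $\K t^\mu\K$ with $Y_m\times K^{d-m}$ in such a way that $\nu$ depends only on the first factor. Hence $Y_m$ and $\K t^\mu\K$ have the same arrangement and the same codimensions.

Since $\K$ is connected, every member of $\Irr(\K t^\mu\K)$ is stable under $\sigma$-conjugation by $\K$. Every orbit of this action meets $IxI$. Indeed, $IxI$ is a product of open subsets of the $d$ factors $Kg_iK$. As $d\geq2$, each coordinate of $h\mapsto h^{-1}g\sigma(h)$ maps $\K$ onto the corresponding factor. So we impose $d$ non-empty open conditions on the irreducible space $\K$. It follows that $Z\mapsto Z\cap IxI$ is an isomorphism of arrangements which preserves codimensions.

For the bound we use two results of He \cite[Thms.~2.23 and 2.30]{He16}, valid in both equal and mixed characteristic. If $\N_{[b],x}\neq\emptyset$, then the least codimension of its components in $IxI$ is $\ell(x)-\langle2\rho,\nu(b)\rangle-\dim X_x(b)$, and
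$$\dim X_x(b)\leq\tfrac12\bigl(\ell(x)+\ell(\eta(x))-\langle2\rho,\nu(b)\rangle-{\rm def}(b)\bigr).$$
Here $\rho$ is the half-sum of the positive roots, $\eta(x)$ lies in the finite Weyl group $W$, and ${\rm def}(b)\geq0$. Since $\ell(x)=\ell(w_0)+\langle2\rho,\mu\rangle$, the codimension is at least $\langle\rho,\mu-\nu(b)\rangle=c(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}(a)]
Take $r=am+1$ as in Lemma \ref{trunc}. An isomorphism $\O_F/\varpi^r\cong\O_{F'}/\varpi'^r$ extends to a Frobenius-equivariant isomorphism $\breve\O/\varpi^r\cong\breve\O'/\varpi'^r$ of the maximal unramified extensions. In Teichm\"uller coordinates this is an isomorphism of perfect varieties. It identifies the images of $Y_m$ and $Y'_m$ at level $r$, and it preserves Newton points by Lemma \ref{trunc}. Now apply Lemma \ref{reduce}.
\end{proof}

\subsection{The largest slope}

For $2\leq b-a\leq\min(n,m)$ define closed subsets of $Y_m$ by
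$$T_{a,b}=\{g\mid \varpi L_a\subset L_b\},\qquad D_i=T_{i-1,i+1}.$$
They are unchanged when the indices are shifted by $m$. Thus $D_i$ is the locus where the path is not straight at $i$, and $T_{a,a+n}$ is the locus where steps $a+1,\dots,a+n$ form a circuit.

For $s\leq n$ let $\Theta_s\subset M^s$ be defined by $\varpi L_0\subset L_s$. The chains of length $s$ starting at $\Lambda$ form a tower of $\mathbb P^{n-1}$-bundles, over which $M^s$ is a $K^s$-torsor. The set $\Theta_s$ is the preimage of a partial flag variety of dimension $\sum_{i=1}^s(n-i)$. It is therefore irreducible of codimension $\binom s2$. By rotation, $T_{a,b}$ is irreducible of codimension $\binom{b-a}2$.

\begin{lemma}\label{local}
Let $m\geq3$ in \emph{(a)}, and $m\geq n+3$ in \emph{(b)} and \emph{(c)}.
\begin{enumerate}
\item[(a)] The sets $D_i$, $i\in\Z/m$, are the distinct irreducible components of $\{\nu_1<m\}$.
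\item[(b)] Let $3\leq b-a\leq n$ and $B=D_b\cup D_{b+1}\cup\dots\cup D_{a+m}$. Then $T_{a,b}\setminus B$ is non-empty and equal to
$$\bigl(T_{a,b-1}\cap T_{a+1,b}\cap\{\nu_1<m-(b-a)+2\}\bigr)\setminus B.$$
\item[(c)] For $i\neq j$ in $\Z/m$, we have $D_i\cap D_j\not\subset\{\nu_1<m-1\}$ if and only if $j=i\pm1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a<b$ let $e(a,b)$ be the least $e$ with $\varpi^eL_a\subset L_b$. This function is subadditive, and
\begin{equation}\label{slope}
\nu_1=\lim_{r\to\infty}e(a,a+rm)/r\leq e(a,a+m).
\end{equation}
Multiplication by $\varpi^{e(a,b)}$ induces a non-zero map $L_a/\varpi L_a\to L_b/\varpi L_b$. Call $[a,b]$ \emph{thin} if this map has kernel $L_{a+1}/\varpi L_a$ and image $\varpi L_{b-1}/\varpi L_b$. Intervals of length one are thin. Suppose that $[a,b]$ and $[b,c]$ are thin and that the path is straight at $b$. Then the image of the first map is not contained in the kernel of the second. Hence
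\begin{equation}\label{thin}
[a,c]\text{ is thin}\quad\text{and}\quad e(a,c)=e(a,b)+e(b,c).
\end{equation}

We also need a supply of points. Every chain $\Lambda=L_0\supset\dots\supset L_{m+1}$ comes from some $g\in Y_m$, because replacing $g_m$ by $g_mk$ with $k\in K$ moves $L_{m+1}$ through all sublattices of colength one in $L_m$. A word $w_1\cdots w_{m+1}$ in the letters $1,\dots,n$ defines such a chain: step $i$ multiplies the $w_i$-th basis vector by $\varpi$. This chain is straight at $i$ if and only if $w_i=w_{i+1}$.

(a) On $D_i$ we have $\nu_1\leq m-1$ by \eqref{slope}. Outside all $D_i$ we have $\nu_1=m$ by \eqref{thin}. The word $122\cdots2$ gives a point of $D_1$ that lies on no other $D_i$, and we may rotate it.

(b) Put $s=b-a$. The set $T_{a,b}$ is contained in $T_{a,b-1}\cap T_{a+1,b}$, and $\nu_1\leq m-s+1$ on it by \eqref{slope}. Conversely, let $g$ lie in $T_{a,b-1}\cap T_{a+1,b}$ but not in $T_{a,b}$. Then $e(a,b)=2$. Moreover $\varpi^2L_{a+1}\subset\varpi L_b$ and $\varpi^2L_a\subset\varpi L_{b-1}$, so $[a,b]$ is thin. If also $g\notin B$, then \eqref{thin} gives $e(a,a+rm)=r(m-s+2)$ for all $r$. Thus $\nu_1=m-s+2$. This proves the equality. For $a=0$, the word $12\cdots ss\cdots s$ gives a point of $T_{a,b}\setminus B$.

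(c) If $j\neq i\pm1$, choose representatives with $i+2\leq j\leq i+m-2$. On $D_i\cap D_j$ we then have $\nu_1\leq e(i-1,i-1+m)\leq m-2$. On the other hand, the word $1211\cdots1$ gives a point of $D_1\cap D_2$ with $\nu_1=m-1$, by the computation in (b) for $[a,b]=[0,3]$.
\end{proof}

\subsection{Contractions}

From now on $m\geq n+3$.

\begin{definition}
A \emph{contraction} $P$ of length $k$ is a sequence $\Z=S_0\supset S_1\supset\dots\supset S_k$ of $m$-periodic sets of steps, where $m-kn\geq3$. Each $S_j$ is obtained from $S_{j-1}$ by deleting a block of $n$ consecutive elements of $S_{j-1}$ together with its translates by $m\Z$. We say that $P$ is \emph{valid} for a path if, at each stage, every deleted block is a circuit in the path formed by the steps in $S_{j-1}$. The steps in $S_k$ then form the \emph{contracted path}. A \emph{corner} of $P$ is a pair of consecutive elements of $S_k$, taken modulo $m$.
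\end{definition}

Let $C_P\subset Y_m$ be the locus where $P$ is valid. For a corner $c$, let $D_{P,c}\subset C_P$ be the locus where the contracted path is not straight at $c$.

\begin{lemma}\label{contract}
There is a continuous surjection $\pi_P:C_P\to Y_{m-kn}$ such that the path of $\pi_P(g)$ is isomorphic to the contracted path of $g$, for a fixed numbering of $S_k$, and
$$\nu(g)=\nu(\pi_P(g))+(k,\dots,k).$$
The sets $C_P$ and $\pi_P^{-1}(T_{a,b})$, and in particular the $D_{P,c}$, belong to $\Irr(Y_m)$.
\end{lemma}

\begin{proof}
For $k=1$ we may rotate so that $C_P=T_{0,n}$. The map
$$g\mapsto\bigl((g_1,\dots,g_n),\ (\varpi^{-1}g_1\cdots g_{n+1},g_{n+2},\dots,g_m)\bigr)$$
is an isomorphism $T_{0,n}\to\Theta_n\times Y_{m-n}$. Let $\pi_P$ be its second component. It removes the circuit and replaces $\Phi$ by $\varpi^{-1}\Phi$. In general we iterate this construction.

Let $Z=\pi_P^{-1}(T_{a,b})$ and $s=b-a$, or let $Z=C_P$ and $s=1$. The product decompositions show that $Z$ is closed and irreducible of codimension $k\binom n2+\binom s2$. This number equals $c(\lambda)$ for
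$$\lambda=(m-kn-s+1,\underbrace{1,\dots,1}_{s-1},0,\dots,0)+(k,\dots,k).$$
By Mazur's inequality, applied to the lattice with index $a$ in the chain of $\pi_P(g)$, the generic Newton point $\nu$ of $Z$ satisfies $\nu\leq\lambda$. Hence $\codim Z=c(\lambda)\leq c(\nu)$. By Lemma \ref{reduce}, $Z$ is the closure of a component of the stratum of $\nu$.
\end{proof}

\begin{prop}\label{transfer}
Assume that the Newton arrangements of $Y_m$ and $Y'_m$ are isomorphic, and let $g\in Y_m$. Then there are a chain $(\tilde L_i)_{i\in\Z}$ in an $n$-dimensional $\breve F'$-vector space and a $\varphi'^{\pm1}$-linear bijection $\Psi$ with $\Psi\tilde L_i=\tilde L_{i+m}$, such that the following holds. Every contraction that is valid for $g$ is valid for $(\tilde L_i)$, and the two contracted paths are straight at the same corners.
\end{prop}

\begin{proof}
An isomorphism $\theta$ of arrangements extends to an isomorphism between the Boolean algebras of subsets generated by $\Irr(Y_m)$ and by $\Irr(Y'_m)$. The closed set $\{\nu_1<c\}$ is the union of those members of $\Irr(Y_m)$ whose label satisfies $\nu_1<c$. So $\theta$ maps it to the corresponding subset of $Y'_m$.

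By Lemma \ref{local}(a) and the uniqueness of irreducible components, $\theta$ maps the $D_i$ to the $D'_i$ in some order. By Lemma \ref{local}(c), this permutation is an automorphism of an $m$-cycle. Thus $\theta(D_i)=D'_{\delta(i)}$ for a map $\delta(i)=i_0\pm i$ of $\Z$. This map acts on steps, on contractions, and on their corners.

\emph{Claim.} For all $P$ and $c$ we have $\theta(C_P)=C'_{\delta P}$ and $\theta(D_{P,c})=D'_{\delta P,\delta c}$.

We have just proved this for length zero. Assume it for $P$, and let $P^+$ extend $P$ by one deletion. Then $m-kn\geq n+3$, so Lemma \ref{local}(b) applies to $Y_{m-kn}$. We show by induction on $b-a$ that $\theta$ maps $T=\pi_P^{-1}(T_{a,b})$ to the set $T'\subset C'_{\delta P}$ defined by the $\delta$-image of the same steps. For $b-a=2$ this is part of the claim for $P$. For $b-a\geq3$, pull back Lemma \ref{local}(b) along $\pi_P$. The pulled-back set $B$ is a union of sets $D_{P,c}$. The set $T\setminus B$ is expressed through $B$, two sets with smaller $b-a$, and a condition on $\nu_1$. This expression is invariant under reversal of the indices. Hence
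$$\theta(T)\setminus\theta(B)=T'\setminus\theta(B)\neq\emptyset.$$
Here $\theta(B)$ is closed, while $\theta(T)$ and $T'$ are closed and irreducible by Lemma \ref{contract}. So $\theta(T)=T'$. Taking $b-a=n$, we obtain $\theta(C_{P^+})=C'_{\delta P^+}$.

By Lemma \ref{local}(a), the $D_{P^+,c}$ are the distinct irreducible components of
$$C_{P^+}\cap\{\nu_1<m-(k+1)(n-1)\}.$$
Therefore $\theta$ maps them bijectively to the sets $D'_{\delta P^+,\delta c}$. Every corner $c$ of $P^+$ except one is also a corner of $P$, and then $D_{P^+,c}=C_{P^+}\cap D_{P,c}$. These sets have the asserted images, and hence so does the remaining one. This proves the claim.

Choose $g'\in Y'_m$ with $\Irr_{g'}=\theta(\Irr_g)$, and let $(L'_i)$ and $\Phi'$ be attached to it. If $\delta(i)=i_0+i$, take $\tilde L_i=L'_{i_0+i}$ and $\Psi=\Phi'$. If $\delta(i)=i_0-i$, take the dual lattices $\tilde L_i=(L'_{i_0-i})^\vee$ and $\Psi(\xi)=\varphi'^{-1}\circ\xi\circ\Phi'$. Duality reverses paths and preserves circuits and straightness. In both cases the assertion follows from the claim.
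\end{proof}

\section{Recovering the local field}\label{sec4}

We now choose the point to which Proposition \ref{transfer} is applied. In this section, unprimed lattices are $\O_F$-lattices in $F^n$, and $\Lambda=\O_F^n$.

\subsection{Closed paths in the building}

A closed path is \emph{reducible} if it can be shortened to a single vertex by successively deleting circuits. An \emph{enlargement} of a path is obtained by successively inserting circuits, or equivalently by inserting one reducible closed path at each of its vertices. An enlargement of a reducible path is reducible.

\begin{lemma}\label{enlarge}
Every closed path has a reducible enlargement.
\end{lemma}

\begin{proof}
Write $\sim$ for the equivalence relation on paths generated by inserting circuits. We first show that every closed path is equivalent to a single vertex.

Let $\alpha\neq\alpha'$ be chains of length two from $L$ to $\tilde L$. Then $L/\tilde L$ is not cyclic, so there is a chain $\beta$ from $\tilde L$ to $\varpi L$. Both $\alpha\beta$ and $\beta\alpha'$ are circuits, and so $\alpha\sim\alpha\beta\alpha'\sim\alpha'$. By the proof of the Jordan-H\"older theorem, any two composition series of a module of finite length are linked by changing one term at a time. Thus any two chains with the same ends are equivalent. A closed path lifts to a chain from $L$ to some $\varpi^kL$, and one chain with these ends consists of $k$ circuits.

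It remains to see that having a reducible enlargement is invariant under $\sim$. Let $\gamma_1$ be obtained from $\gamma$ by inserting a circuit $\Delta$. Every enlargement of $\gamma_1$ is an enlargement of $\gamma$. Conversely, let $\tilde\gamma$ be a reducible enlargement of $\gamma$. Insert $\Delta$ into $\tilde\gamma$ directly after the closed path that was added at the base vertex of $\Delta$. The result is a reducible enlargement of $\gamma_1$.
\end{proof}

\begin{prop}\label{copy}
Let $\gamma$ be a closed path of positive length starting at $[\Lambda]$. There is an integer $m_0$ with the following property. Suppose that $d\geq m\geq m_0$, that $n$ divides $m$, and that $Y_m$ and $Y'_m$ have isomorphic Newton arrangements. Then there is a map $\iota$ from the set of vertices of $\gamma$ to the homothety classes of lattices in an $n$-dimensional $\breve F'$-vector space, such that
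\begin{enumerate}
\item[(a)] $\iota(\gamma)$ is a path, and it is straight wherever $\gamma$ is;
\item[(b)] some $\varphi'^{\pm1}$-linear bijection $\Psi$ fixes every vertex in the image of $\iota$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $l$ be the length of $\gamma$. It is a multiple of $n$, so $l\geq3$. Extend $\gamma$ periodically, with vertices $u_a$ and edges $e_a:u_{a-1}\to u_a$ for $a\in\Z$. We construct reducible closed paths $\lambda_a$ based at $u_a$, with $\lambda_{a+2l}=\lambda_a$, such that
\begin{equation}\label{loops}
\gamma_{a,b}:=\lambda_ae_{a+1}\lambda_{a+1}\cdots e_b\lambda_b\ \text{ is reducible whenever }a<b\leq a+l\text{ and }u_a=u_b.
\end{equation}
Start with trivial $\lambda_a$, and treat the finitely many pairs $(a,b)$ modulo $2l$ one at a time. By Lemma \ref{enlarge}, the current $\gamma_{a,b}$ can be made reducible by inserting circuits. Each insertion enlarges one of $\lambda_a,\dots,\lambda_b$. These indices are distinct modulo $2l$, so we can repeat the insertions periodically. The $\lambda_c$, and the paths treated earlier, are only enlarged and thus remain reducible.

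Let $m_0$ be the length of $\lambda_0e_1\lambda_1\cdots\lambda_{2l-1}e_{2l}$. It depends only on $\gamma$. By inserting further circuits into $\lambda_0$, we can make this length equal to $m$. Lift the resulting $m$-periodic path to a chain $(L_i)$ with $L_0=\Lambda$, so that $L_{i+m}=\varpi^{m/n}L_i$. Choose $h_i\in\GL_n(F)$ with $h_i\Lambda=L_i$, $h_0=1$ and $h_m=\varpi^{m/n}$, and put $g_i=h_{i-1}^{-1}h_i$. Then $g\in Y_m$ has $\Phi=\varpi^{m/n}\varphi$, and its chain is $(L_i\otimes\breve\O)$.

Let $(\tilde L_i)$ and $\Psi$ be given by Proposition \ref{transfer}. Removing all the $\lambda_a$ is a contraction that is valid for $g$. Hence the part of the path $([\tilde L_i])$ with the same indices as $\lambda_a$ is closed. Call its base vertex $\tilde u_a$. The $\tilde u_a$ form a path that is straight exactly where $\gamma$ is, and $\Psi\tilde u_a=\tilde u_{a+2l}$.

Now let $(a,b)$ be as in \eqref{loops}. The path $\gamma_{a,b}$ omits at least $l\geq3$ steps of a period. Reducing it and its translates is therefore a contraction, which is valid for $g$. So the corresponding part of $([\tilde L_i])$ is closed, that is, $\tilde u_a=\tilde u_b$. Taking $b=a+l$ shows that $(\tilde u_a)$ has period $l$. Hence $u_a=u_b$ implies $\tilde u_a=\tilde u_b$ for all $a$ and $b$. The map $\iota(u_a)=\tilde u_a$ is thus well defined, and it satisfies (a) and (b).
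\end{proof}

\subsection{Coordinates}

Let $R=\O_F/\varpi^N$ and $R'=\breve\O'/\varpi'^N$, with valuations taking values in $\{0,\dots,N\}$. A \emph{point} over $R$ is a unimodular vector $v\in R^n$ up to units. A \emph{hyperplane} is a unimodular linear form $\xi$ up to units. They are \emph{incident} if $\xi(v)=0$, and \emph{distant} if $\xi(v)$ is a unit. The following lemma is classical in substance, and we include its proof.

\begin{lemma}\label{staudt}
Let $\iota$ map points and hyperplanes over $R$ to points and hyperplanes over $R'$, preserving $\val\xi(v)$. Then there are a basis of $R'^n$ and a valuation-preserving ring homomorphism $j:R\to R'$ such that $\iota$ fixes the coordinate points and
$$\iota[a:b:1:0:\dots:0]=[j(a):j(b):1:0:\dots:0].$$
\end{lemma}

\begin{proof}
The pairings between the images of the coordinate points and of the coordinate hyperplanes form an invertible diagonal matrix. So we may choose a basis in which all of them are fixed. Then $\iota$ preserves the points whose last $n-3$ coordinates vanish, and the hyperplanes through the last $n-3$ coordinate points. This reduces us to $n=3$. The point $[1:1:1]$ is distant from the three coordinate lines, so after scaling the basis it is fixed as well.

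Write $(a,b)=[a:b:1]$, with affine coordinates $X$ and $Y$. These are the points distant from the line at infinity, so $\iota$ maps them to points of the same kind. The lines $X=a$ are those through $[0:1:0]$ that are distant from $[1:0:0]$. Hence $\iota$ maps $X=a$ to a line $X=j(a)$, and likewise $Y=b$ to a line $Y=j_1(b)$. Thus $\iota(a,b)=(j(a),j_1(b))$, and both maps fix $0$ and $1$.

The lines $Y=uX+w$ are those distant from $[0:1:0]$. The image of such a line is therefore of the form $Y=u'X+w'$. It contains $\iota(0,w)$, so $w'=j_1(w)$. The point $[1:u:0]$ lies at infinity and is distant from $X=0$, so its image is $[1:u':0]$. Hence $u'$ does not depend on $w$. Taking $w=0$ and the point $(1,u)$ gives $u'=j_1(u)$. Incidence with $(a,ua+w)$ now yields
$$j_1(ua+w)=j_1(u)j(a)+j_1(w).$$
With $u=1$ and $w=0$ we get $j_1=j$, and then $j$ is a ring homomorphism. Pairing $(a,0)$ with the line $X=0$ shows that $\val j(a)=\val a$.
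\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{finite}(b)]
Let $\mathcal L$ be the finite set of lattices between $\varpi^{-N}\Lambda$ and $\varpi^{2N}\Lambda$. Any two vertices are joined by a path. So there is a closed path $\gamma$ starting at $[\Lambda]$ that contains every chain in $\mathcal L$ as a subpath. Take $m_0$ from Proposition \ref{copy}. By Lemma \ref{reduce}, the hypothesis of the theorem provides $\iota$ and $\Psi$ as in that proposition.

Choose a lattice $\Lambda'$ in the class $\iota[\Lambda]$. Each step of a path raises the relative colength by one. Hence for $A\in\mathcal L$ there is a unique $A'\in\iota[A]$ whose colength relative to $\Lambda'$ equals that of $A$ relative to $\Lambda$. Whenever the lattices involved lie in $\mathcal L$, the following hold.
\begin{enumerate}
\item[(i)] We have $(\varpi^eA)'=\varpi'^eA'$.
\item[(ii)] If $A\supset B$, then $A'\supset B'$, since $\iota$ maps a chain from $A$ to $B$ to a path.
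\item[(iii)] If $A/B$ is cyclic, then $A'/B'$ is cyclic of the same length. Indeed, a chain has cyclic total quotient if and only if it is straight at all inner indices, by \eqref{thin}.
\end{enumerate}
After multiplying $\Psi$ by a power of $\varpi'$, we have $\Psi\Lambda'=\Lambda'$. Then $\Psi A'=A'$ for all $A\in\mathcal L$.

Points $v$ over $R$ correspond to lattices $P=\Lambda+\O_F\varpi^{-N}v$, that is, to those with $P/\Lambda$ cyclic of length $N$. Hyperplanes $\xi$ correspond to lattices $H=\ker(\xi:\Lambda\to R)$, that is, to those with $\Lambda/H$ cyclic of length $N$. By (iii), the map $A\mapsto A'$ sends points and hyperplanes to points and hyperplanes of $\Lambda'/\varpi'^N\Lambda'$.

The least $e$ with $\varpi^eP\subset H$ is $2N-\val\xi(v)$. By (i) and (ii) we have $\varpi'^eP'\subset H'$. There is also a lattice $A$ between $P$ and $H$ with $P/A$ cyclic of length $e$. By (ii) and (iii), no smaller power of $\varpi'$ annihilates $P'/H'$. So $\val\xi(v)$ is preserved, and Lemma \ref{staudt} gives a basis and a homomorphism $j:R\to R'$. It is injective because it preserves valuations.

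Finally, $\Psi$ fixes the coordinate points and $[1:1:1:0:\dots:0]$. On the plane spanned by the first three coordinate points, it therefore acts by applying $\varphi'^{\pm1}$ to the coordinates. Since it fixes each $[j(a):0:1:0:\dots:0]$, the image of $j$ lies in $(R')^{\varphi'}=\O_{F'_d}/\varpi'^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (a) implies (b), and (b) implies (c). Assume (c). For every $N$, Theorem \ref{finite}(b) gives arbitrarily large primes $d$ with a ring homomorphism
\begin{equation}\label{hom}
\O_F/\varpi^N\to\O_{F'_d}/\varpi'^N.
\end{equation}
The same holds with $F$ and $F'$ interchanged.

For $N=1$ we get $\F_q\subset\F_{q'^d}$ for large primes $d$, and hence $\F_q\subset\F_{q'}$. By symmetry $q=q'$. If one of the fields has characteristic $p$, then $p$ vanishes modulo all powers of the uniformizer of the other. In this case both fields are isomorphic to $\F_q(\!(t)\!)$.

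Otherwise write $F=\Q_p(\alpha)$ with $\alpha\in\O_F$. Let $f\in\Z_p[X]$ be the minimal polynomial of $\alpha$, and let $D\neq0$ be its discriminant. Choose $N>2\val_{F'}(D)$, and then a prime $d>\deg f$ as in \eqref{hom}. A homomorphism of finite $\Z_p$-algebras is $\Z_p$-linear. So there is a $\beta\in\O_{F'_d}$ with $\val f(\beta)\geq N$. As $D$ lies in the ideal $(f,df/dX)$ of $\Z_p[X]$, we have $\val\frac{df}{dX}(\beta)\leq\val D$. By Hensel's lemma, $f$ has a root in $F'_d$. The degree of this root over $F'$ divides the prime $d$ and is less than $d$. Hence $F$ embeds in $F'$ over $\Q_p$. By symmetry the two fields have the same degree, and so they are isomorphic.
\end{proof}

\begin{ex}
Take $F=\F_p(\!(t)\!)$, $F'=\Q_p$ and $N=2$. There is no ring homomorphism from $\F_p[t]/t^2$ to $\O_{F'_d}/p^2$. Thus for every prime $p$, every sufficiently large multiple $m$ of $n$, and every $d\geq m$, no homeomorphism between $\mathcal X_{m,d}(\F_p(\!(t)\!))$ and $\mathcal X_{m,d}(\Q_p)$ preserves Newton points. Theorem \ref{main} also separates fields with the same residue field and the same ramification index, such as the two ramified quadratic extensions of $\Q_p$ for odd $p$.
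\end{ex}

\end{document}
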